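\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22cm,width=15.7cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathcal Q}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\Sop}{\mathsf S}
\newcommand{\Cop}{\mathsf C}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Masur--Veech volumes and Painlev\'e I]{Masur--Veech volumes of quadratic differentials, Painlev\'e~I, and uniform large genus asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Yang--Zagier--Zhang equations for the generating series of the Masur--Veech volumes $\Vol\Q_{g,n}$ in terms of the formal solution of the first Painlev\'e equation. From this we obtain the large genus asymptotics of $\Vol\Q_{g,n}$ to all orders, uniformly for all $n\ge0$. We also prove the two conjectures of Yang, Zagier and Zhang on the complete asymptotic expansions of the volumes and of the area Siegel--Veech constants.
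\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Statements of the results}

Let $\Q_{g,n}$ be the moduli space of quadratic differentials on curves of genus~$g$ with at most simple poles at $n$ marked points. Chen, M\"oller and Sauvaget~\cite{CMS} showed that its Masur--Veech (MV) volume is
\begin{equation}\label{CMS}
\Vol\Q_{g,n}=2^{2g+1}\frac{\pi^{6g-6+2n}(4g-4+n)!}{(6g-7+2n)!}\,a_{g,n},\qquad
a_{g,n}=\sum_{j=0}^g\frac{\langle\lambda_j\tau_0^n\tau_2^{3g-3+n-j}\rangle_g}{(3g-3+n-j)!},
\end{equation}
where the brackets are linear Hodge integrals. Put $a_{g,n}=0$ if $2g-2+n\le0$, and
\[
\HH_g(x)=\sum_{n\ge0}a_{g,n}\frac{x^n}{n!},\qquad \HH=\sum_{g\ge0}\e^{2g-2}\HH_g,\qquad u=\e^2\HH'',\qquad T=\sqrt{1-2x}.
\]
A prime always means $\p_x=-T^{-1}\p_T$. The main theorem of Yang, Zagier and Zhang~\cite{YZZ} consists of two difference-differential equations for the MV free energy~$\HH$. We use the first of them and the differential equation deduced in~\cite{YZZ} from the pair.

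\medskip\noindent\textbf{Theorem A} (\cite[Theorem 1, Corollary 2, Lemma 1]{YZZ}). {\itshape With $\HH_\pm=\HH(x\pm\frac{i\e}2,\e)$,
\begin{gather}
(\HH_+'-\HH_-')^2+\HH_+''+\HH_-''=2x/\e^2,\label{delay}\\
2\e u_\e+2xu'-u=uu'+\tfrac1{12}\e^2u'''.\label{kdv}
\end{gather}
Moreover $\HH_0'=\frac16-\frac{T^2}2+\frac{T^3}3$, $\HH_1=\frac1{24}(1-T-\log T)$, and
\begin{equation}\label{Hg}
\HH_g=\sum_{j=0}^g\frac{c_{g,j}\,T^{5+j-5g}}{(5g-3-j)(5g-5-j)}\qquad(g\ge2)
\end{equation}
with rational numbers $c_{g,j}$.}\medskip

Set $c_{1,0}=\frac1{12}$, $c_{1,1}=\frac1{24}$, and $c_{g,j}=0$ unless $0\le j\le g$. Collecting the terms with a given~$j$, which are those coming from~$\lambda_j$, we get $u=1+y_0+y_1+\cdots$ with
\[
y_j=-\delta_{j,0}\,T+\sum_{g\ge1}c_{g,j}\,\e^{2g}\,T^{1+j-5g}.
\]
By Itzykson and Zuber~\cite{IZ}, $y_0$ is the formal solution of the Painlev\'e~I equation
\begin{equation}\label{PI}
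\e^2y_0''=6\,(1-2x-y_0^2).
\end{equation}
Our first theorem reduces the system \eqref{delay}--\eqref{kdv} to this one ordinary differential equation.

\begin{theorem}\label{thmPI}
Every $y_j$ lies in the ring $\QQ[x,\e^2,y_0,y_0',y_0'',\dots]$. For example,
\begin{equation}\label{y1}
y_1=\frac{\e^2y_0'^3}{280}+\frac{y_0y_0'\,(y_0^2-3T^2)}{70}-\frac{6y_0^2}{35}+\frac{T^2}7 .
\end{equation}
\end{theorem}

This allows us to determine the solution of the system in large genus. For $T\ge0$ define $\theta\in[0,\pi)$, $\Delta$ and $A=A(T)$ by
\begin{equation}\label{defA}
\theta\cot\theta=1-T,\qquad \Delta=\theta^2-T(1-T),\qquad A=\tfrac13\theta^3-\theta\,T(1-T).
\end{equation}
Let $\OO$ be the ring of holomorphic functions in the disc $|T|<2$. We will see that $A^2\in\OO$.

\begin{theorem}\label{thmH}
There are functions $G_0,G_1,\ldots\in\OO$, with
$G_0=\frac1{4\pi^{3/2}\sin\theta}\sqrt{\frac{A}{\theta\Delta}}$, such that for every $N\ge1$ we have, as $g\to\infty$ and uniformly for complex $T$ with $0<|T|\le\frac74$,
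\[
\HH_g=A(T)^{2-2g}\sum_{k<N}\Gamma\bigl(2g-\tfrac52-k\bigr)G_k(T)+O\Bigl(\Gamma\bigl(2g-\tfrac52-N\bigr)A(|T|)^{2-2g}\Bigr).
\]
\end{theorem}

The function $\ell(x)=2x\theta/A$ is an increasing bijection from $[0,\frac12)$ to $[0,\infty)$ (Section~\ref{secvol}). We call the solution of $\ell(x)=n/(2g-2)$ the \emph{saddle point} of $(g,n)$. Put
\[
z=1-T,\qquad \alpha=\theta^2+\tfrac32z^2,\qquad\beta=\theta^2+z+z^2,\qquad v=1+\ell-\frac{x}{T\Delta}.
\]
The following theorem is our main result. It places no restriction on~$n$.

\begin{theorem}\label{thmunif}
As $g\to\infty$ we have, uniformly for all $n\ge0$,
\begin{equation}\label{unif}
\Vol\Q_{g,n}=\frac4{\pi\sin\theta}\sqrt{\frac{\theta\alpha\beta}{3A\Delta v}}\;
\Bigl(\frac{8\pi^3\alpha^2}{9\,\theta\beta^3}\Bigr)^{2g-2}\Bigl(\frac{4\pi^2\alpha}{3\beta^2}\Bigr)^{n}\Bigl(1+O\bigl(g^{-1}\bigr)\Bigr),
\end{equation}
where all functions are evaluated at the saddle point. More precisely, for every $N\ge1$, again uniformly for all $n\ge0$,
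\begin{equation}\label{unifall}
a_{g,n}=\bigl(1+O(g^{-N})\bigr)\sum_{k<N}\Gamma\bigl(2g-\tfrac52-k\bigr)\,\p_x^n\bigl(G_kA^{2-2g}\bigr)\big|_{x=0}.
\end{equation}
\end{theorem}

Two extreme regimes were known. For fixed $g$ and $n\to\infty$ see~\cite{CMS,YZZ}. In the opposite regime, write
\[
\Vol\Q_{g,n}=\frac{2^{12g+4n-10}}{3^{4g+n-4}\,\pi}\;m(g,n).
\]
Aggarwal~\cite{A} proved that $m(g,n)\to1$ as $g\to\infty$ with $20n\le\log g$, which had been conjectured in~\cite{DGZZ,ADGZZ}. A recent account of the subject is in~\cite{RZ}. Theorem~\ref{thmunif} covers the whole range between the two regimes, and it shows where Aggarwal's formula breaks down.

\begin{cor}\label{cor23}
For $0\le n\le g$ and $g\to\infty$,
\[
\log m(g,n)=-\frac{\pi^2n^3}{3456\,g^2}+O\Bigl(\frac{n+1}g+\frac{n^4}{g^3}\Bigr).
\]
Thus $m(g,n)\to1$ if $n=o(g^{2/3})$, while $m(g,n)\to e^{-\pi^2c^3/3456}$ if $n\sim cg^{2/3}$.
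\end{cor}

For fixed $n$ we obtain the expansion found numerically in \cite[Conjecture 1]{YZZ}.

\begin{theorem}\label{thmconj}
There are polynomials $m_k\in\QQ[\pi^2][n]$ such that $m(g,n)\sim\sum_{k\ge0}m_k(n)g^{-k}$ as $g\to\infty$, for each fixed $n\ge0$. With $M=-\pi^2/144$ we have $m_0=1$, $m_1=M$ and
\begin{align*}
m_2&=\frac M{24}n^3-\frac{3M}8n^2+\frac{4M-27M^2}6n+\frac{M+19M^2}2,\\
m_3&=-\frac{8M+27M^2}{288}n^4+\frac{17M+65M^2}{48}n^3-\frac{860M+1890M^2-14256M^3}{576}n^2\\
&\quad+\frac{104M-373M^2-6156M^3}{48}n-\frac{55M-3615M^2-28650M^3+126846M^4}{180}.
\end{align*}
\end{theorem}

The preprint version of~\cite{YZZ} has $17$ in place of $27$ in~$m_2$, apparently a misprint; the other coefficients agree. Conjecture~2 of~\cite{YZZ}, on the area Siegel--Veech constants, is proved in Section~\ref{secSV} together with a formula uniform in~$n$.

\begin{remark}
Gibbons, Stokes and Veselov~\cite{GSV} related \eqref{delay} to the delay Painlev\'e~I equation, which has Painlev\'e~I as a continuum limit. Complete large genus expansions are due to Sauvaget~\cite{S} for abelian differentials and to Mirzakhani and Zograf~\cite{MZ} for Weil--Petersson volumes. The closest analogue of Theorem~\ref{thmunif} is the uniform expansion of Weil--Petersson volumes by Wang et al.~\cite{W}; see also~\cite{LX}. In~\cite{W}, as here, Painlev\'e~I fixes the normalization at one end of a parameter interval, and the saddle point formula is normalized so as to remain valid for bounded~$n$. Our Lemma~\ref{saddle} is of the same type. The comparison argument of Section~\ref{secest} is a deterministic version of the random walk arguments of~\cite{A,EFLW}.
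\end{remark}

Section~\ref{secPI} contains the proof of Theorem~\ref{thmPI} and the construction of the~$G_k$. Theorem~\ref{thmH} is proved in Section~\ref{secest}, and Theorems~\ref{thmunif} and~\ref{thmconj} in Section~\ref{secvol}. Section~\ref{secSV} treats the Siegel--Veech constants.

\section{The MV free energy and Painlev\'e I}\label{secPI}

In this section we prove Theorem~\ref{thmPI}, and use it to find the expansion of $c_{g,j}$ for each fixed~$j$. Put
\[
\Cop=\cos(\e\p_x/2),\qquad \Sop=\frac{\sin(\e\p_x/2)}{\e\p_x/2},\qquad y=u-1 .
\]
Equation~\eqref{delay} says that $2\Cop u-(\Sop u)^2=2x$. Hence \eqref{delay} and \eqref{kdv} can be written as
\begin{equation}\label{PN}
\mathcal P=\mathcal N,\qquad \mathcal P'=(2\e\p_\e+T\p_T-1)\,y,
\end{equation}
where $\mathcal P=\frac12y^2+\frac1{12}\e^2y''-\frac12T^2$ and
\[
\mathcal N=\tfrac12\bigl(y^2-(\Sop y)^2\bigr)-\bigl(\Sop-\Cop-\tfrac1{12}\e^2\p_x^2\bigr)y=\tfrac1{24}\e^2yy''+\tfrac1{480}\e^4y''''+\cdots .
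\]
Give $T$ weight $1$ and $\e^2$ weight~$5$. Then $y_j$ has weight $j+1$, and $\e^2\p_x^2$ raises weights by~$1$. Denote by $\mathcal P_j$ and $\mathcal N_j$ the components of weight $j+2$. The component $\mathcal N_j$ is a differential polynomial in $y_0,\dots,y_{j-1}$. The equation $\mathcal P_0=0$ is~\eqref{PI}.

\begin{proof}[Proof of Theorem~\ref{thmPI}]
Let $\mathcal R$ be the ring in the statement. Let $j\ge1$, assume that $y_0,\dots,y_{j-1}\in\mathcal R$, and write $\equiv$ for equality up to an element of~$\mathcal R$. The equation $\mathcal P_j=\mathcal N_j$ gives $\e^2y_j''\equiv-12y_0y_j$. Using this and~\eqref{PI} we find
\begin{align*}
\mathcal N_{j+1}&\equiv\tfrac1{24}\e^2(y_0''y_j+y_0y_j'')+\tfrac1{480}\e^4y_j''''
\equiv\tfrac1{10}(T^2-3y_0^2)\,y_j-\tfrac1{20}\e^2y_0'y_j',\\
\mathcal N_{j+1}'&\equiv-\tfrac15\,(y_j+T^2y_j').
\end{align*}
On the other hand, \eqref{PN} and the homogeneity of $y_j$ give
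\[
\mathcal N_{j+1}'=(2\e\p_\e+T\p_T-1)\,y_j=\tfrac15\bigl((4j-1)y_j-T^2y_j'\bigr).
\]
Subtracting, we get $\frac{4j}5y_j\equiv0$, which completes the induction.

The operator $y_0+\frac1{12}\e^2\p_x^2$ is injective on power series in~$\e^2$. By~\eqref{PI} it maps both sides of~\eqref{y1} to $\mathcal N_1=\frac1{10}(T^2y_0-y_0^3)-\frac1{40}\e^2y_0'^2$. This proves~\eqref{y1}.
\end{proof}

We next study the functions~\eqref{defA}. Differentiation gives $\Delta=\theta\,dT/d\theta$ and $dA/dT=2\theta T$, so that $A'=-2\theta$. Define
\[
\chi=\frac\theta{\sqrt T},\qquad B=\frac A{T^{5/2}}=2\int_0^1t^{3/2}\chi(tT)\,dt .
\]
At $T=0$ we have $\chi=\sqrt3$, $\Delta/T=2$ and $B=B_0:=4\sqrt3/5$.

\begin{lemma}\label{analytic}
The functions $\chi$, $B$, $\Delta/T$ and $\sin\theta/\theta$ are units of~$\OO$. The first two decrease on $[0,2)$, and $|B(T)|\ge B(|T|)$ for $|T|<2$.
\end{lemma}

\begin{proof}
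Put $w=\theta^2$ and $s=w/(\pi^2-w)$. The partial fraction expansion of the cotangent gives
\[
T=\sum_{k\ge1}\frac{2w}{k^2\pi^2-w}=2s\sum_{k\ge1}\frac1{k^2+(k^2-1)s}.
\]
On a circle $|s|=r<1$, the real part of each term of the last sum is smallest at $s=r$. So $|T(s)|\ge T(|s|)\ge2|s|$. By Rouch\'e's theorem there is a holomorphic inverse $s(T)$ on $|T|<2$, and $|s(T)|\le s(|T|)<1$. Hence $w(T)$ is univalent and $\operatorname{Re}w(T)\le w_0:=w(|T|)<\pi^2/2$.

It follows that $2/(k^2\pi^2-w)$ lies in the closed disc with diameter $[0,2/(k^2\pi^2-w_0)]$. Summing over~$k$, we see that $T/w$ is a non-zero point of the closed disc with diameter $[0,|T|/w_0]$. This means that $\operatorname{Re}\chi(T)^2\ge\chi(|T|)^2$. Therefore $\operatorname{Re}\chi(T)\ge\chi(|T|)$ and $\operatorname{Re}B(T)\ge B(|T|)>0$. The remaining assertions follow from $\chi^{-2}=\sum_k2/(k^2\pi^2-w)$, from $\Delta/T=2\chi^2\,dT/dw$, and from $\operatorname{Re}w<\pi^2$.
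\end{proof}

The coefficient of $\e^{2g}T^{j-5g}$ in~\eqref{kdv}, divided by $5g-2-j$, is Kazarian's recursion~\cite{K}: for $g\ge2$ and $0\le j\le g$,
\begin{gather}
c_{g,j}=p_{g,j}\,c_{g,j-1}+q_{g,j}\,c_{g-1,j}+\frac12\sum_{h=1}^{g-1}\sum_ic_{h,i}\,c_{g-h,j-i},\label{kaz}\\
p_{g,j}=\frac{g+1-j}{5g-2-j},\qquad q_{g,j}=\frac{(5g-5-j)^2-1}{12}.\notag
\end{gather}
In particular $c_{g,j}\ge0$. For $j=0$ we use the known growth of the coefficients of the formal solution of Painlev\'e~I (Kapaev~\cite{Kap}; see also~\cite{JK}):
\begin{equation}\label{stokes}
c_{g,0}\sim\frac{\sqrt{15}}{10\pi^2}\Bigl(\frac{25}{12}\Bigr)^g(g-1)!^2\sim\frac{\sqrt{30}}{5\pi^{3/2}}\,\Gamma\bigl(2g-\tfrac12\bigr)B_0^{-2g}.
\end{equation}

We encode factorial expansions in the way that is customary in resurgence theory. For functions $a,f$ of~$x$ and a half-integer~$b$, put
\[
\BB_g\bigl(\e^be^{-a/\e}f\bigr)=\Gamma(2g-b)\,a^{b-2g}f,
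\]
and extend linearly. One checks directly that
\begin{equation}\label{inter}
\BB_g\,\p_x=\p_x\BB_g,\qquad \BB_g\,\e\p_\e=2g\,\BB_g,\qquad\BB_g\,\e^2=\BB_{g-1}.
\end{equation}
Let $\eta=\e T^{-5/2}$. We call a homogeneous series $f=T^d\sum_{g\ge0}f_g\eta^{2g}$ \emph{admissible} if there is an asymptotic expansion $f_g\sim\sum_{k\ge k_0}b_k\Gamma(2g-\frac12-k)B_0^{k+1/2-2g}$ with $k_0\in\mathbb Z$. In that case we put
\[
\delta f=T^de^{-B_0/\eta}\sum_kb_k\eta^{k+1/2}.
\]
By~\eqref{inter}, $\delta$ commutes with $\p_x$, with $\e\p_\e$, and with multiplication by $T$ and~$\e^2$. A product of admissible series is admissible, and $\delta(f\tilde f)=f\,\delta\tilde f+\tilde f\,\delta f$ (Bender~\cite{Be}, Borinsky~\cite{Bo}). Indeed, by the log-convexity of~$\Gamma$, the terms of $\sum_hf_h\tilde f_{g-h}$ with $L\le h\le g-L$ contribute $O(\Gamma(2g+C-2L)B_0^{-2g})$, with $C$ independent of~$L$.

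The series $y_0$ is admissible. To see this, put $\gamma_g=(12/25)^gc_{g,0}/(g-1)!^2$. Then \eqref{kaz} reads
\[
\gamma_g-\gamma_{g-1}=-\frac{\gamma_{g-1}}{25(g-1)^2}+\frac12\sum_{h=1}^{g-1}d_{g,h}^2\gamma_h\gamma_{g-h},\qquad d_{g,h}=\frac{(h-1)!\,(g-h-1)!}{(g-1)!},
\]
and $d_{g,h}\le2(h/g)^h$ for $h\le g/2$. If $\gamma_g$ is a polynomial in $1/g$ up to $O(g^{-N})$, then summing this relation gives the same statement with $N+1$. The case $N=0$ follows from~\eqref{stokes}.

Theorem~\ref{thmPI} now shows that \emph{all $y_j$ are admissible}. Put $\varphi=\sum_{j\ge0}\delta y_j$. Applying $\delta$ to each weight component of~\eqref{PN} we obtain
\begin{gather}
\Cop\varphi=(\Sop u)(\Sop\varphi),\label{L1}\\
2\e\varphi_\e+2x\varphi'-\varphi=(u\varphi)'+\tfrac1{12}\e^2\varphi'''.\label{L2}
\end{gather}

\begin{prop}\label{WKB}
We have $\varphi=\e^{1/2}e^{-A/\e}F\,\Psi$, where $F=\theta^{3/2}/(\pi^{3/2}\sqrt\Delta\,\sin\theta)$ and $\Psi\in1+\eta\,\OO[[\eta]]$.
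\end{prop}

\begin{proof}
The function $T^{1/4}F$ is a unit of~$\OO$, and $A/\e=B/\eta$. Since $e^{(B-B_0)/\eta}\in\RR((\eta))[[T]]$, the formula in the statement defines a series $\Psi\in\RR((\eta))[[T]]$. Substitute $\varphi=\e^{1/2}e^{-A/\e}f$ in~\eqref{L2}. The terms with $\e^{-1}$ cancel by~\eqref{defA}, and there remains
\begin{multline*}
2\e f_\e-\Delta f'-(T^{-1}+\theta\theta')f\\
=\frac\e6\bigl(3\theta f''+3\theta'f'+\theta''f\bigr)+\frac{\e^2}{12}f'''+\Bigl(\p_x+\frac{2\theta}\e\Bigr)\bigl((u-1+T)f\bigr).
\end{multline*}
The left side vanishes for $f=F$, because $\theta'=-\theta/(T\Delta)$ and $\theta\,d\Delta/d\theta=2\theta^2+(2T-1)\Delta$. Let $\mathsf D=-T^2\p_x$. This operator multiplies $T^j\eta^k$ by $j-\frac52k$. Put $f=F\Psi$ and multiply by $T^2/(\Delta F)$. Since $u-1+T\in T\eta^2\,\QQ[T][[\eta]]$, we get
\begin{equation}\label{Psi}
\mathsf D\Psi+\frac{2T^2}\Delta\,\eta\p_\eta\Psi=\sum_{l\ge1}\eta^l\mathcal L_l\Psi,\qquad\mathcal L_l\in\OO[\mathsf D].
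\end{equation}

Suppose that $\Psi$ contains a monomial $T^j\eta^k$ with $k<0$, and choose such a pair $(j,k)$ lexicographically minimal. As $T^2/\Delta$ vanishes at $T=0$, the coefficient of $T^j\eta^k$ in~\eqref{Psi} gives $j-\frac52k=0$, which is impossible. So $\Psi=\sum_{k\ge0}\psi_k(T)\eta^k$ with $\psi_k\in\RR[[T]]$. By~\eqref{Psi}, $\psi_0$ is constant, and it equals~$1$ by~\eqref{stokes}.

If $\psi_0,\dots,\psi_{k-1}\in\OO$, then \eqref{Psi} shows that $T\,d\psi_k/dT+k(2T^2/\Delta-\frac52)\psi_k\in\OO$. The only singularity of this linear equation in $|T|<2$ is a regular singular point at~$0$. Its formal solution $\psi_k$ therefore converges and belongs to~$\OO$.
\end{proof}

The coefficient of $\e^k$ in $(2\theta+\e\p_x)^m(F\Psi)$ has the form $\sum_{i\le2k}\binom mi(2\theta)^{m-i}f_{k,i}$ with $f_{k,i}$ independent of~$m$. So at each order in~$\e$, the series defining $\Cop\varphi$ and $\Sop\varphi$ converge locally uniformly as well as $T$-adically. Consequently \eqref{L1}, like~\eqref{L2}, holds order by order in~$\e$ as an identity of analytic functions, in particular near $x=0$.

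Finally, $e^{A/\e}\circ\e\p_x\circ e^{-A/\e}=2\theta\,(1-\frac{\eta}{2\chi}\mathsf D)$. We can therefore solve $\e^2\Phi''=\varphi$ uniquely, order by order in~$\eta$, in the form
\begin{equation}\label{Phi}
\Phi=e^{-A/\e}\sum_{k\ge0}G_k(T)\,(\e/A)^{k+1/2},\qquad G_k\in\OO,\qquad G_0=\frac{F\sqrt A}{4\theta^2}.
\end{equation}
This defines the functions $G_k$ of Theorem~\ref{thmH}.

\section{Estimates for the Hodge integrals}\label{secest}

We now pass from fixed $j$ to all $j\le g$ and prove Theorem~\ref{thmH}. Put $R=\frac74$, $\Gamma_g=\Gamma(2g-\frac12)$, $j_+=\max(j,0)$, and for $g\ge1$, $j\ge0$
\[
w_{g,j}(T)=\Gamma_g\,B(T)^{-2g}\,T^{-j},\qquad W_{g,j}=\inf_{0<T\le R}w_{g,j}(T).
\]
We have $T\p_T\log w_{g,j}=gY-j$, where $Y=-2T\p_T\log B=5-4\theta T^2/A$. Let $\xi=\chi^2/3$. From~\eqref{defA} we get the two identities
\begin{equation}\label{HJ}
\frac{(5-Y)^2B^2}{48}=\xi,\qquad\frac{1-Y}{5-Y}\,T=1-\xi .
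\end{equation}
By Lemma~\ref{analytic} we have $\xi<1$ for $0<T<2$, and hence $0\le Y<1$ on $[0,2)$. Also $\xi>\frac25$ on $[0,R]$, because $\theta(R)>\pi/2$.

Lemma~\ref{analytic} and Cauchy's inequality give, for each $f\in\OO$,
\begin{equation}\label{cauchy}
\Gamma_g\,[T^j]\bigl(fB^{-2g}\bigr)=\begin{cases}O(W_{g,j})&\text{for all }j\ge0,\\ O(r^jW_{g,j})&\text{for }j\ge g,\end{cases}
\end{equation}
with a fixed $r<1$. For the second line use the circle $|T|=\frac{15}8$, and note that $gY-j\le-(1-\max Y)j$ on $[0,\frac{15}8]$.

\begin{lemma}\label{Wlemma}
{\rm(i)} $W_{g,j+1}=O(g\,W_{g,j})$, uniformly in $j$.

{\rm(ii)} For fixed $L\ge1$, uniformly in $j$,
\[
\sum_{L\le h\le g/2}\ \sum_ic_{h,i}\,W_{g-h,(j-i)_+}=O\bigl(g^{-2L}W_{g,j}\bigr).
\]
\end{lemma}

\begin{proof}
(i) Since $(B_0/B(1/g))^{2g}$ is bounded, we have $w_{g,j+1}(\max(T,1/g))\le Cg\,w_{g,j}(T)$ for $0<T\le R$.

(ii) Write $\sum_ic_{h,i}R^i=(25/6)^h(h-1)!^2\sigma_h$, so that $\sigma_1=\frac3{80}$. For $g\ge2$ and $j\ge1$ we have $Rp_{g,j}\le\frac12$. Thus \eqref{kaz} gives $\sigma_g\le\sigma_{g-1}+\sum_hd_{g,h}^2\sigma_h\sigma_{g-h}$. Here $\sum_hd_{g,h}^2\le3/(g-1)^2$. As $\frac3{80}+\frac3{100}\zeta(2)<\frac1{10}$, induction shows that $\sigma_g\le\frac1{10}$.

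From the definition, $W_{g-h,(j-i)_+}\le R^iB_0^{2h}(\Gamma_{g-h}/\Gamma_g)W_{g,j}$. We have $B_0^2=\frac{48}{25}$ and $\Gamma_g\asymp4^g(g-1)!^2$. So the $h$-th term of the sum is at most a constant times $2^hd_{g,h}^2W_{g,j}$, and
\[
2^hd_{g,h}^2\le4\,(2h^2/g^2)^h\le4\,(2h^2/g^2)^L\,2^{L-h}.
\]
Summation over $h$ proves (ii).
\end{proof}

The next lemma says that a bound on finitely many columns $j\le J$ propagates to all~$j$.

\begin{lemma}\label{stable}
Fix an integer $J\ge0$. Put $N=\frac25J-10$ and $V_{g,j}=g^{-N}W_{g,(j-J)_+}$. Let $e_{g,j}$ $(g\ge1)$ be real numbers that vanish unless $0\le j\le g$. Assume that $e_{g,j}=O(V_{g,j})$ for $j\le J$, and that, uniformly for $J<j\le g$,
\[
|e_{g,j}|\le p_{g,j}|e_{g,j-1}|+q_{g,j}|e_{g-1,j}|+\sum_{1\le h\le g/2}\sum_ic_{h,i}|e_{g-h,j-i}|+O(V_{g,j}/g)
\]
as $g\to\infty$. Then $e_{g,j}=O(V_{g,j})$ uniformly in $g$ and~$j$.
\end{lemma}

\begin{proof}
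Let $J<j\le g$. The infimum $W_{g,j-J}$ is attained at some $T\in(0,R]$, and there $gY\le j-J$. Hence
\[
p_{g,j}\le\frac{g-j}{5g-j}+\frac1g\le\frac{1-Y}{5-Y}+\frac1g,\qquad q_{g,j}\le\frac{(5-Y)^2}{12}\Bigl(g-1-\frac J5\Bigr)^2.
\]
We bound the two neighbouring infima by their values at this same~$T$:
\[
V_{g,j-1}\le T\,V_{g,j},\qquad V_{g-1,j}\le\Bigl(1-\frac1g\Bigr)^{-N}\frac{B^2\,V_{g,j}}{(2g-\frac32)(2g-\frac52)}.
\]
By~\eqref{HJ},
\[
\frac{p_{g,j}V_{g,j-1}+q_{g,j}V_{g-1,j}}{V_{g,j}}\le1-\xi+\frac Rg+\xi\Bigl(1-\frac{10}g\Bigr)+O(g^{-2})\le1-\frac2g+O(g^{-2}).
\]
By Lemma~\ref{Wlemma}(ii), $\sum_{h\le g/2}\sum_ic_{h,i}V_{g-h,j-i}=O(g^{-2}V_{g,j})$.

So there are constants $g_0$ and $C$ with the following property, for any $K>0$. If $g\ge g_0$ and $|e|\le KV$ at all pairs that precede $(g,j)$ lexicographically, then $|e_{g,j}|\le\bigl(K(1-1/g)+C/g\bigr)V_{g,j}$. Take $K\ge C$ so large that $|e|\le KV$ whenever $g<g_0$ or $j\le J$, and use induction.
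\end{proof}

By \eqref{kaz} and \eqref{stokes}, the lemma applies with $J=0$ to $e=c$. It gives
\begin{equation}\label{apriori}
c_{g,j}=O(g^{10}W_{g,j}).
\end{equation}
Let $\Phi_L$ be the sum of the terms with $k<L$ in~\eqref{Phi}, and put $\varphi_L=\e^2\Phi_L''$. Then $\varphi_L=\e^{1/2}e^{-A/\e}F\Psi_L$, where $\Psi_L\in\OO[\eta]$ and $\Psi_L\equiv\Psi\bmod\eta^L$. Define $c^L_{g,j}$ by
\[
(\BB_{g-1}\Phi_L)''=\BB_g\varphi_L=\sum_{j\ge0}c^L_{g,j}\,T^{1+j-5g}.
\]

\begin{prop}\label{cprop}
For every $L\ge1$ we have $c_{g,j}-c^L_{g,j}=O(g^{-L}W_{g,j})$, uniformly for $0\le j\le g$.
\end{prop}

\begin{proof}
By~\eqref{cauchy}, $c^{L'}_{g,j}-c^L_{g,j}=O(g^{-L}W_{g,j})$ for $L'>L$. Also $W_{g,(j-J)_+}\le R^JW_{g,j}$. So it suffices to show, for each~$J$ and each integer $L\ge\max(9,J+N)$, that Lemma~\ref{stable} applies to the numbers $e_{g,j}=c_{g,j}-c^L_{g,j}$, $0\le j\le g$.

First let $j\le J$. Since $-\p_a\bigl(\Gamma(2g-b)a^{b-2g}\bigr)=\Gamma(2g-b+1)a^{b-1-2g}$, the map $\BB_g$ is compatible with the expansion $e^{-B/\eta}=e^{-B_0/\eta}\sum_l(B_0-B)^l/(l!\,\eta^l)$. Thus $c^L_{g,j}T^{1+j-5g}$ is the image under $\BB_g$ of the weight $j+1$ component of~$\varphi_L$. That component differs from $\delta y_j$ by an element of $T^{j+1}e^{-B_0/\eta}\eta^{L-j+1/2}\,\RR[[\eta]]$. By the definition of~$\delta$, we get $e_{g,j}=O(g^{j-L}W_{g,0})=O(V_{g,j})$.

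Now substitute $\varphi_L$ in~\eqref{L2}, keeping only the terms of $u$ up to~$\e^{2L}$. By~\eqref{Psi}, the two sides differ by an element of $e^{-A/\e}\eta^{L+1/2}\OO[\eta]$. Apply~$\BB_g$, take the coefficient of $T^{j-5g}$, and divide by $5g-2-j$. By \eqref{inter} and~\eqref{cauchy} we obtain, for $0\le j\le g$,
\[
c^L_{g,j}=p_{g,j}c^L_{g,j-1}+q_{g,j}c^L_{g-1,j}+\sum_{h=1}^L\sum_ic_{h,i}\,c^L_{g-h,j-i}+O\bigl(g^{-L-1}W_{g,j}\bigr).
\]
The terms $c^L_{g',j'}$ with $j'>g'$ on the right can be absorbed in the error, by the second line of~\eqref{cauchy}. The numbers $c_{g,j}$ satisfy the same relation: by \eqref{apriori} and Lemma~\ref{Wlemma}(ii), the terms of~\eqref{kaz} with $L<h<g-L$ contribute $O(g^{8-2L}W_{g,j})$. Subtract the two relations. By Lemma~\ref{Wlemma}(i) the error is $O(g^{J-L-1}W_{g,(j-J)_+})=O(V_{g,j}/g)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmH}]
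Take $L=N+1$. We compare \eqref{Hg} with the Laurent expansion of
\[
\BB_{g-1}\Phi_L=A^{2-2g}\sum_{k<L}\Gamma(2g-\tfrac52-k)\,G_k .
\]
For $j\le g$, the coefficients of $T^{5+j-5g}$ differ by $O(g^{-L-2}W_{g,j})$, by Proposition~\ref{cprop}. For $j>g$ they differ by $O(r^jW_{g,j})$, by~\eqref{cauchy}. For $|T|\le R$ we have $W_{g,j}|T|^j\le\Gamma_gB(|T|)^{-2g}$. So the total difference is $O(g^{-N-2}\Gamma_gA(|T|)^{2-2g})$. By Lemma~\ref{analytic}, the term $k=N$ satisfies the same bound.
\end{proof}

\section{Asymptotics of the MV volumes}\label{secvol}

In this section we extract Taylor coefficients from Theorem~\ref{thmH}. The disc $|x|<\frac12$ is mapped into the half-disc $\Omega=\{|T|\le\sqrt2,\ \operatorname{Re}T\ge0\}$, so the theorem applies on all of it. Put $\kappa=2g-2$.

Let $0<x<\frac12$ and $T_\tau=\sqrt{1-2xe^{i\tau}}$. Then $|T_\tau|^4=T^4+8x\sin^2(\tau/2)$. The function $A/T^2=2\int_0^1t\,\theta(tT)\,dt$ is increasing, so Lemma~\ref{analytic} gives
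\begin{equation}\label{decay}
|A(T_\tau)|\ge A(|T_\tau|)\ge A(T)\Bigl(1+\frac{8x}{T^4}\sin^2\frac\tau2\Bigr)^{1/2}.
\end{equation}
Note that $\ell=-xA'/A$ and $v=x\ell'/\ell$. Comparing the terms of order $\tau^2$ in~\eqref{decay} gives $\ell'\ge2/T^4$. Since $\ell=2x\chi/(BT^2)$, we also have $\ell'=O(T^{-4})$ and $\ell\asymp x/T^2$. Thus $\ell$ is an increasing bijection as claimed, and the saddle point satisfies $x=O(n/g)$.

\begin{lemma}\label{saddle}
Let $x$ be the saddle point of $(g,n)$, and put $Z=A^{-\kappa}\,(n/(ex))^n\,v^{-1/2}$, the middle factor being $1$ if $n=0$. The following hold uniformly for $g\ge2$ and $n\ge0$.

{\rm(i)} If $E$ is holomorphic in the disc of radius $\frac12$ about~$0$ and $|E|\le A(|T|)^{-\kappa}$ there, then $E^{(n)}(0)=O(Z)$.

{\rm(ii)} If $b$ is a fixed function holomorphic near~$\Omega$, then $(bA^{-\kappa})^{(n)}(0)=Z\,\bigl(b(T)+O(1/g)\bigr)$, where $T$ is taken at the saddle point.
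\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For $n\ge1$ we use Cauchy's formula on the circle of radius~$x$. By~\eqref{decay},
\[
\int_{-\pi}^\pi\Bigl(\frac{A(T)}{A(|T_\tau|)}\Bigr)^\kappa d\tau=O\Bigl(\frac{T^2}{\sqrt{\kappa x}}\Bigr)=O\Bigl(\frac1{\sqrt{nv}}\Bigr),
\]
because $nv=\kappa x\ell'$. Together with Stirling's formula this gives~(i).

In (ii) the left side equals $Z\,I(n,x)/s_n$, where $s_n=\sqrt{2\pi n}\,(n/e)^n/n!=1+O(1/n)$ and
\[
I(n,x)=\sqrt{\frac{nv}{2\pi}}\int_{-\pi}^\pi b(T_\tau)\,e^{n\Lambda(x,\tau)}d\tau,\qquad\Lambda=-\frac1{\ell(x)}\log\frac{A(T_\tau)}{A(T)}-i\tau=-\frac v2\tau^2+\cdots.
\]

\emph{The case $x\le\frac14$.} Regard $n$ and $x$ as independent. The phase $\Lambda$ is analytic on $[0,\frac14]\times[-\pi,\pi]$, and $\operatorname{Re}\Lambda\le-c\tau^2$ with $c>0$ by~\eqref{decay}. Laplace's method gives $I=b(T)+O(1/n)$. This may be differentiated in~$x$, since $\p_xI$ is an integral of the same kind and $\p_x\Lambda=O(\tau^2)$. At $x=0$ we have $\Lambda=e^{i\tau}-1-i\tau$, so $I(n,0)=b(1)s_n$ exactly. Thus $I/s_n-b(T)$ vanishes at $x=0$ and has derivative $O(1/n)$. It is therefore $O(x/n)$, which is $O(1/g)$ at the saddle point.

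\emph{The case $x\ge\frac14$.} Here $1/n=O(1/g)$. Substitute $\tau=T^2t$. The ratio $T_\tau^2/T^2=1+2x(1-e^{iT^2t})/T^2$ is analytic for $(T,t)\in[0,2^{-1/2}]\times[-1,1]$, including $T=0$. Hence so is the phase $n\Lambda/\kappa=\ell\Lambda$. Its second $t$-derivative at $t=0$ is $-xT^4\ell'\le-\frac12$. By~\eqref{decay}, $|e^{n\Lambda}|\le(1+ct^2)^{-\kappa/2}$ on the whole range of integration. Laplace's method with large parameter~$\kappa$ now gives $I=b(T)+O(1/g)$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmunif}]
The function $G_0$ is positive on $[0,1]$. So Theorem~\ref{thmH} and Lemma~\ref{saddle} give~\eqref{unifall}, and also
\begin{equation}\label{alead}
a_{g,n}=\Gamma\bigl(\kappa-\tfrac12\bigr)\,G_0(T)\,Z\,\bigl(1+O(1/g)\bigr).
\end{equation}
Insert this in~\eqref{CMS}, and use $n=\kappa\ell$, $n/x=2\kappa\theta/A$ and Stirling's formula. Up to a factor $1+O(1/g)$, the volume is
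\[
8G_0\sqrt{\frac{2\pi(2+\ell)(3+2\ell)}v}\,\Bigl(\frac{2\pi^3(2+\ell)^2}{(3+2\ell)^3A}\Bigr)^\kappa\Bigl(\frac{2\pi^2\theta\,(2+\ell)}{(3+2\ell)^2A}\Bigr)^n .
\]
By~\eqref{defA}, $2+\ell=2\alpha\theta/(3A)$ and $3+2\ell=\beta\theta/A$. This gives~\eqref{unif}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor23}]
Write the main term of~\eqref{unif} as $Z_0Z_1^\kappa Z_2^n$. The $Z_i$ are positive analytic functions of $\ell\ge0$, with values $\frac4\pi$, $\frac{64}9$, $\frac{16}3$ at $\ell=0$. The last display and $\ell=-xA'/A$ show that $\frac d{d\ell}(\log Z_1+\ell\log Z_2)=\log Z_2$. Near $\ell=0$ we have $\theta+z/\theta=\frac\pi2+O(z^3)$ and $z=\pi^2\ell/24+O(\ell^2)$. Hence
\[
\log\frac{3Z_2}{16}=-\frac{2z^2}{\pi^2}+O(z^3)=-\frac{\pi^2\ell^2}{288}+O(\ell^3).
\]
Integrating, we get $\log m(g,n)=-\pi^2\kappa\ell^3/864+O(\kappa\ell^4+\ell+1/g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmconj}]
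At $x=0$ we have $\theta=\pi/2$, $A=\pi^3/24$ and $A'=-\pi$. Put $\mu=\pi^2/24=-6M$, $t=24\e/\pi^3$ and $x=\mu tX$. Then $\e\p_x=\pi\p_X$ and $\e^2=24\mu^3t^2$. Taylor expansion gives
\[
\varphi=\pi^2G_0(1)\,t^{1/2}e^{-1/t}e^X\rho,\qquad\rho=\sum_{k\ge0}\rho_k(X)\,t^k,\qquad\rho_k\in\RR[X],\quad\rho_0=1 .
\]
The series $\Phi$ has the same form, with $\pi^2\rho$ replaced by $(1+\p_X)^{-2}\rho$. Here $G_0(1)=1/(4\sqrt3\,\pi^{3/2})$. By \eqref{unifall} and~\eqref{inter}, for fixed~$n$,
\begin{equation}\label{afixed}
a_{g,n}\sim\frac{G_0(1)}{\mu^n}\Bigl(\frac{24}{\pi^3}\Bigr)^{2g-2}\sum_{k\ge0}r_k(n)\,\Gamma\bigl(2g+n-\tfrac52-k\bigr),\qquad r_k(n)=\sum_i\binom{n-2}i\rho_k^{(i)}(0).
\end{equation}
Let $\mathsf B_k$ be the Bernoulli polynomials. Stirling's series turns \eqref{afixed} into
\begin{multline}\label{mformula}
m(g,n)\sim\exp\biggl(\sum_{k\ge1}\frac{(-1)^{k+1}}{k(k+1)g^k}\Bigl(\frac{\mathsf B_{k+1}(n-\frac52)}{2^k}+\frac{\mathsf B_{k+1}(n-3)}{4^k}-\frac{\mathsf B_{k+1}(2n-6)}{6^k}\Bigr)\biggr)\\
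\times\sum_{k\ge0}\frac{r_k(n)}{\prod_{l=1}^k(2g+n-\frac52-l)} .
\end{multline}
It remains to prove that $\rho_k\in\QQ[\mu,X]$, and to compute the first three.

Define $U\in\QQ[\mu,X][[t]]$ and $\widetilde U\in t^2\QQ[\mu][[t]]$ by
\begin{align*}
U&=\frac u{\mu t}=X+\bigl(\tfrac12\mu X^2+3\mu^2\bigr)t+\bigl(\tfrac12\mu^2X^3+11\mu^3X\bigr)t^2\\
&\hspace{5em}+\bigl(\tfrac58\mu^3X^4+\tfrac{63}2\mu^4X^2+\tfrac{337}2\mu^5\bigr)t^3+\cdots,\\
\widetilde U&=\frac{(\Sop u)|_{x=0}}{6\mu}=\tfrac13\mu^2t^2+\tfrac{55}3\mu^5t^4+\cdots.
\end{align*}
Equation \eqref{L2}, and equation \eqref{L1} at $x=0$, become
\begin{gather}
\bigl((1+\p_X)^3-1\bigr)\rho=t^2\p_t\rho-\frac t2(1+\p_X)(U\rho),\label{R1}\\
\Bigl[\frac2\pi\sin\Bigl(\frac\pi2\p_X\Bigr)\rho+\widetilde U\,(1+\p_X)^{-1}\cos\Bigl(\frac\pi2\p_X\Bigr)\rho\Bigr]_{X=0}=0.\label{R2}
\end{gather}
The operators in~\eqref{R2} are power series in $\p_X$ with coefficients in $\QQ[\mu]$.

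Let $k\ge1$, assume that $\rho_0,\dots,\rho_{k-1}\in\QQ[\mu,X]$, and put $\gamma=\rho_k(0)$. The coefficient of $t^k$ in~\eqref{R1} shows that $\rho_k-\gamma\in\QQ[\mu,X]$. The coefficient of $t^{k+1}$ then shows that
\[
\rho_{k+1}-\rho_{k+1}(0)-\gamma\Bigl(\frac{kX}3-\frac{X^2}{12}\Bigr)\in\QQ[\mu,X].
\]
The coefficient of $t^{k+1}$ in~\eqref{R2} does not involve $\rho_{k+1}(0)$, and it gives $k\gamma/3\in\QQ[\mu]$. This completes the induction.

The same steps compute $\rho_k$. They give $\rho_1=\frac1{36}-\frac\mu3-\frac{X^2}{12}$ and the values in Table~\ref{tab}. Substitution in~\eqref{mformula} yields $m_1$, $m_2$ and~$m_3$.
\end{proof}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}\hline
$i$&$\rho_2^{(i)}(0)$&$\rho_3^{(i)}(0)$\\\hline
0&$-\frac{35}{2592}+\frac5{108}\mu+\frac1{18}\mu^2$&$\frac{5005}{279936}-\frac{385}{7776}\mu-\frac{35}{648}\mu^2-\frac5{81}\mu^3-\frac{87}{20}\mu^4$\\
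1&$-\frac1{18}\mu-\frac12\mu^2$&$\frac{35}{648}\mu+\frac{19}{216}\mu^2+\frac16\mu^3$\\
2&$\frac5{216}+\frac1{18}\mu$&$-\frac{385}{15552}-\frac{35}{648}\mu-\frac{19}{108}\mu^2-\frac{11}6\mu^3$\\
3&$-\frac1{18}-\frac16\mu$&$\frac{35}{648}+\frac5{72}\mu+\frac{11}{36}\mu^2$\\
4&$\frac1{12}$&$-\frac{35}{432}-\frac5{36}\mu-\frac12\mu^2$\\
5&0&$\frac5{54}+\frac5{18}\mu$\\
6&0&$-\frac5{72}$\\\hline
\end{tabular}
\medskip
\caption{The polynomials $\rho_2$ and $\rho_3$.}\label{tab}
\end{table}

\section{Asymptotics of the area Siegel--Veech constants}\label{secSV}

We use Goujard's formula~\cite{G} in the form given in \cite[Section~4]{YZZ}. For $g\ge2$ it can be written as
\begin{equation}\label{goujard}
4\pi^2a_{g,n}\,C_{\rm area}(\Q_{g,n})=\p_x^n\Bigl(\HH_{g-1}''+\sum_{h=0}^g\HH_h'\HH_{g-h}'\Bigr)\Big|_{x=0}.
\end{equation}
(The separate term $n(n-1)a_{g,n-1}$ in~\cite{YZZ} is the contribution of $a_{0,3}=1$.) Aggarwal~\cite{A} proved that $C_{\rm area}(\Q_{g,n})\to\frac14$ for fixed~$n$.

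\begin{theorem}\label{thmSV}
{\rm(i)} As $g\to\infty$ we have, uniformly for all $n\ge0$ and with $T$ taken at the saddle point,
\[
C_{\rm area}(\Q_{g,n})=\frac14+\frac n{6\pi^2}\,\frac{(1-T)(1+2T)}{1+T}+O\Bigl(\frac{n+1}g\Bigr).
\]
In particular, $C_{\rm area}(\Q_{g,n})\to\frac14+\frac{c^2}{192}$ if $n/\sqrt g\to c$.

{\rm(ii)} There are polynomials $C_k\in\QQ[\pi^2][n]$ such that, for each fixed $n\ge0$,
\[
C_{\rm area}(\Q_{g,n})\sim\frac14\Bigl(1+\sum_{k\ge1}\frac{C_k(n)}{g^k}\Bigr),\qquad g\to\infty .
\]
The first three are
\begin{align*}
C_1&=\frac{n^2}{48}-\frac{3n}{16}+\frac{1-2M}4,\\
C_2&=-\frac{5+12M}{576}n^3+\frac{59+180M}{576}n^2-\frac{11+24M-72M^2}{32}n+\frac{23+15M-648M^2}{72},\\
C_3&=\frac{4+17M+54M^2}{1152}n^4-\frac{179+978M+3564M^2}{3456}n^3\\
&\quad+\frac{929+5169M+13554M^2-42768M^3}{3456}n^2\\
&\quad-\frac{989+4851M-4428M^2-192456M^3}{1728}n\\
&\quad+\frac{295+1165M-16140M^2-105300M^3+253692M^4}{720}.
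\end{align*}
\end{theorem}

Part (ii) is Conjecture~2 of~\cite{YZZ}, up to two apparent misprints in the preprint version. There the factor $\frac14$ is missing from the terms with $k\ge1$, and $C_2$ has $6M$ in place of $24M$.

\begin{proof}
(i) Put $E_g=\Gamma(2g-\frac52)A(|T|)^{2-2g}$. Summing Proposition~\ref{cprop} as in the proof of Theorem~\ref{thmH}, with $L=2$, we find
\[
\HH_{g-1}''=4\theta^2G_0\,\Gamma(2g-\tfrac52)\,A^{2-2g}+O(E_g/g).
\]
By Lemma~\ref{saddle} and~\eqref{alead}, this term contributes $4\theta^2+O(1/g)=\pi^2+O((n+1)/g)$ to $4\pi^2C_{\rm area}$.

The coefficients in~\eqref{Hg} are non-negative. So Theorem~\ref{thmH} and the formula for $\HH_1$ give $|\HH_h'|\le C\,\Gamma(2h-\frac32)|T|^{-2}A(|T|)^{2-2h}$ for all $h\ge1$. Since $A^2/T^4$ is bounded and $\Gamma$ is log-convex, $\sum_{h=1}^{g-1}\HH_h'\HH_{g-h}'=O(E_g/g)$. By Lemma~\ref{saddle}(i), these terms contribute $O(1/g)$.

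There remains $2\HH_0'\HH_g'$. We have $\HH_0'=xb$, where
\[
b=\frac{(1-T)(1+2T)}{3(1+T)}\qquad\text{and}\qquad b'=\frac{2(2+T)}{3(1+T)^2}
\]
are holomorphic near~$\Omega$. The $n$-th derivative of $\HH_0'\HH_g'=x(b\HH_g)'-xb'\HH_g$ at~$0$ equals that of $(nb-xb')\HH_g$. By Theorem~\ref{thmH} and Lemma~\ref{saddle}, the contribution is $2nb-2xb'+O((n+1)/g)$, evaluated at the saddle point. Since $x=O(n/g)$, this proves the formula. For the last assertion use $1-T=\pi^2\ell/24+O(\ell^2)$.

(ii) Fix $n$ and~$L$. By \eqref{afixed} and the log-convexity of~$\Gamma$, the terms of~\eqref{goujard} with $L\le h\le g-L$ contribute $O(g^{C-2L}a_{g,n})$, with $C$ independent of~$L$. Hence, in the sense of asymptotic series,
\[
4C_{\rm area}(\Q_{g,n})\sim\frac{a_{g-1,n+2}}{\pi^2a_{g,n}}+\frac2{\pi^2}\sum_{h,i\ge0}\binom ni\,a_{h,i+1}\,\frac{a_{g-h,n+1-i}}{a_{g,n}} .
\]
By \eqref{CMS},
\begin{multline*}
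\frac{a_{g-h,n+d}}{a_{g,n}}=\frac{\pi^{6h-2d}\,3^{4h-d}}{2^{10h-4d}}\cdot\frac{(6g-6h-7+2n+2d)!}{(6g-7+2n)!}\\
\times\frac{(4g-4+n)!}{(4g-4h-4+n+d)!}\cdot\frac{m(g-h,n+d)}{m(g,n)}.
\end{multline*}
By Theorem~\ref{thmconj}, this ratio has an expansion in $\pi^{6h-2d}g^{d-2h}\,\QQ[\pi^2,n][[1/g]]$. So the first term above lies in $\QQ[\pi^2,n][[1/g]]$, and the term $(h,i)$ lies in $\pi^{6h+2i-4}g^{1-2h-i}\,\QQ[\pi^2,n][[1/g]]$. The latter vanishes unless $2h+i\ge2$, so no negative power of $\pi$ occurs. Only finitely many terms contribute to each order, which proves the existence of the~$C_k$.

Up to order $g^{-3}$ one needs $(h,i)=(0,2)$, $(1,0)$, $(0,3)$, $(1,1)$, $(0,4)$, $(1,2)$, $(2,0)$. For these pairs $a_{h,i+1}=1,\frac1{12},1,\frac18,3,\frac{11}{24},\frac{29}{640}$. Inserting $m_1$, $m_2$, $m_3$ gives the stated values.
\end{proof}

\begin{remark}
By the formula of Eskin, Kontsevich and Zorich~\cite{EKZ}, the Lyapunov exponents of the Hodge bundle over $\Q_{g,n}$ satisfy $\lambda_1^++\dots+\lambda_g^+=\frac{5g-5-n}{18}+\frac{\pi^2}3C_{\rm area}(\Q_{g,n})$. Theorem~\ref{thmSV}(i) therefore gives
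\[
\lambda_1^++\dots+\lambda_g^+=\frac{5(g-1)}{18}-\frac{n\,T^2}{9(1+T)}+\frac{\pi^2}{12}+O\Bigl(\frac{n+1}g\Bigr).
\]
\end{remark}

\end{document}
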